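\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage[colorlinks=false]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\A}{\mathscr{A}}

\begin{document}

\title[A finite-path proof of the generalized uniqueness theorem]{A finite-path proof of the generalized Cuntz-Krieger uniqueness theorem for higher rank graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Brown, Nagy and Reznikoff that a
representation of the $C^*$-algebra of a row-finite $k$-graph with no sources is
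injective whenever it is injective on the cycline subalgebra. The proof consists
of two lemmas about finite paths and one norm estimate. It uses no state
extensions, groupoids or Baire category, and it assumes no other uniqueness
theorem.
\end{abstract}

\maketitle

\section{Introduction}

In a \emph{$k$-graph}, the length of a path is replaced by a degree in $\N^k$.
Kumjian and Pask \cite{KP00} introduced these objects and attached to each
row-finite $k$-graph $\Lambda$ with no sources a $C^*$-algebra $C^*(\Lambda)$,
generated by a universal family of partial isometries
$\{S_\lambda\,|\,\lambda\in\Lambda\}$. The construction includes the algebras of
Cuntz and Krieger \cite{CK80}.

Universality supplies many representations of $C^*(\Lambda)$, and one needs a
practical test for their injectivity. Two such tests appear in \cite{KP00}. A
representation that kills no vertex projection is injective if it is equivariant
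for the gauge action (the \emph{gauge invariant uniqueness theorem}), or if
$\Lambda$ is aperiodic (the \emph{Cuntz-Krieger uniqueness theorem}). For directed
graphs, Szyma\'nski \cite{Szy02} found a test requiring neither hypothesis, and
Nagy and Reznikoff \cite{NR12} expressed it as injectivity on an abelian
subalgebra. Brown, Nagy and Reznikoff \cite[Theorem~7.10]{BNR14} then settled the
case of arbitrary rank: a $*$-homomorphism on $C^*(\Lambda)$ is injective as soon as
it is injective on the \emph{cycline subalgebra} $\M$
(Definition~\ref{def: cycline}). In this paper we give an elementary proof of their
result (Theorem~\ref{thm: inj}).

The argument in \cite{BNR14} obtains a dense set of regular infinite paths from the
Baire Category Theorem and builds two representations on it. It then produces
states of $\M$ with unique extensions and applies an abstract uniqueness theorem.
Brown, Nagy, Reznikoff, Sims and Williams \cite[Theorem~3.1]{BNRSW16} gave a second
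proof, valid for Hausdorff \'etale groupoids, which retains the category argument
and the unique extensions. Their theorem was generalized in
\cite{Arm22,EGL23,St22}. Christensen and Neshveyev \cite{CN24} reached a more
general result through isotropy fibers of ideals, and Starling
\cite[Theorem~5.1]{St26} recently used their work to treat finitely aligned
$k$-graphs. These groupoid theorems cover much more than the present paper does.
To reach $C^*(\Lambda)$, however, they need its groupoid model, the agreement of
the full and reduced norms, and a dense set of units with well-behaved isotropy.
Even the purely algebraic version, due to Clark, Gil Canto and Nasr-Isfahani
\cite{CGN17}, is proved by way of regular paths.

Our observation is that no distinguished infinite path is needed. Given a
generator $S^{}_\alpha S_\beta^*$, either we can make its compression by
$S^{}_\lambda S_\lambda^*$ vanish by lengthening $\lambda$, or we cannot, and this
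very failure forces the compression to lie in $\M$. Both outcomes are acceptable,
and both survive further lengthening. So one finite path compresses any given finite
sum of generators into $\M$ (Lemma~\ref{lem: compression}). Since an injective
$*$-homomorphism is isometric, a single chain of inequalities then finishes the
proof. From the theory of $k$-graph algebras we take only their definition, the
gauge action, and the fact that the generators are nonzero.

Several ingredients have earlier sources. Compressing finite sums and comparing
with the average over the gauge action is the classical method of \cite{CK80}. For
aperiodic $k$-graphs it is carried out with finite paths, by repeated lengthening,
in \cite[Section~4]{LS10} and \cite[Section~6]{HRSW13}, and our proof is modeled on
those arguments. Compressions into $\M$ around a regular point occur in
\cite[Lemma~5.8]{BNR14}, \cite[Lemma~3.3]{BNRSW16} and \cite[Section~5]{CGN17};
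these are the closest precedents for Lemma~\ref{lem: compression}. The criterion in
Lemma~\ref{lem: criterion} is also essentially known. It negates the separation
condition of Lewin and Sims \cite[Definition~3.1]{LS10}, it is closely related to
the generalized cycles of Evans and Sims \cite{ES12}, and it is used in
\cite[Sections~4 and~5]{St26}. We include its short proof.

\section{Preliminaries}

\subsection{Higher rank graphs}
A \emph{$k$-graph} is a countable category $\Lambda$, whose morphisms are called
\emph{paths}, together with a functor $d:\Lambda\to\N^k$ having the following
property: if $d(\lambda)=m+n$, then $\lambda=\mu\nu$ for exactly one pair of paths
with $d(\mu)=m$ and $d(\nu)=n$. We write $r$ and $s$ for range and source, put
$\Lambda^n=d^{-1}(n)$, and identify $\Lambda^0$ with the set of objects, or
\emph{vertices}. For $F\subset\Lambda$ and $v\in\Lambda^0$, the sets $vF$ and $Fv$
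consist of the paths in $F$ with range $v$ and with source $v$, respectively. The
elements of $\mu\Lambda=\{\mu\gamma\,|\,\gamma\in s(\mu)\Lambda\}$ are the
\emph{extensions} of $\mu$. We order $\N^k$ coordinatewise.

Throughout, $\Lambda$ is \emph{row-finite with no sources}: every $v\Lambda^n$ is
finite and nonempty.

\subsection{$k$-graph $C^*$-algebras}
The algebra $C^*(\Lambda)$ is the universal $C^*$-algebra generated by partial
isometries $S_\lambda$, $\lambda\in\Lambda$, such that the $S_v$, $v\in\Lambda^0$,
are mutually orthogonal projections and
\[
S_{\mu\nu}=S_\mu S_\nu,\qquad S_\lambda^*S^{}_\lambda=S^{}_{s(\lambda)},\qquad
S^{}_v=\sum_{\lambda\in v\Lambda^n}S^{}_\lambda S_\lambda^*
\]
for all composable $\mu,\nu$, all $\lambda\in\Lambda$, all $v\in\Lambda^0$ and all
$n\in\N^k$. Write $P^{}_\lambda=S^{}_\lambda S_\lambda^*$. Every $S_v$, and
therefore every $P_\lambda$, is nonzero \cite[Proposition~2.11]{KP00}.

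The relations show that $S_\mu^*S^{}_\nu=\delta_{\mu,\nu}P_{s(\mu)}$ when
$d(\mu)=d(\nu)$. Factoring $\lambda$, we see that for $d(\lambda)\geq d(\alpha)$
\begin{equation}\label{eq: nested}
P_\lambda\leq P_\alpha\ \text{ if }\lambda\in\alpha\Lambda,\qquad
P_\lambda P_\alpha=0\ \text{ otherwise.}
\end{equation}
For $s(\alpha)=s(\beta)$, $\gamma\in s(\alpha)\Lambda$ and $n\in\N^k$, the relations
also give
\begin{gather}
P^{}_{\alpha\gamma}S^{}_\alpha S_\beta^*=S^{}_{\alpha\gamma}S_{\beta\gamma}^*
=S^{}_\alpha S_\beta^*P^{}_{\beta\gamma},\label{eq: move}\\
S^{}_\alpha S_\beta^*=\sum_{\eta\in s(\alpha)\Lambda^n}S^{}_{\alpha\eta}S_{\beta\eta}^*.
\label{eq: expand}
\end{gather}
By \eqref{eq: expand}, two such \emph{standard generators} can be multiplied after
making their inner degrees agree. Hence
\[
\A=\operatorname{span}\{S^{}_\alpha S_\beta^*\,|\,s(\alpha)=s(\beta)\}
\]
is a dense $*$-subalgebra of $C^*(\Lambda)$.

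The \emph{gauge action} $\theta$ of $\T^k$ is given by
$\theta_z(S_\lambda)=z^{d(\lambda)}S_\lambda$. Averaging over it defines a positive
linear contraction
\[
\Phi(a)=\int_{\T^k}\theta_z(a)\,dz,\qquad a\in C^*(\Lambda),
\]
which fixes $S^{}_\alpha S_\beta^*$ if $d(\alpha)=d(\beta)$ and annihilates it
otherwise. It is faithful: if $b\neq0$, then $z\mapsto\theta_z(b^*b)$ is a nonzero
continuous function with positive values, so $\Phi(b^*b)\neq0$.

\section{The cycline subalgebra}

We recall \cite[Definition~4.3]{BNR14}, using the first of the three equivalent
conditions given there.

\begin{defn}\label{def: cycline}
Paths $\alpha,\beta$ with $s(\alpha)=s(\beta)$ form a \emph{cycline pair} if
$P_{\alpha\gamma}=P_{\beta\gamma}$ for every $\gamma\in s(\alpha)\Lambda$. The
\emph{cycline subalgebra} is
\[
\M=C^*(\{S^{}_\alpha S_\beta^*\,|\,(\alpha,\beta)\text{ cycline}\}).
\]
\end{defn}

Each pair $(\lambda,\lambda)$ is cycline, so $\M$ contains every $P_\lambda$.

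\begin{lem}\label{lem: criterion}
Suppose that $s(\alpha)=s(\beta)$ and that $P_{\alpha\gamma}P_{\beta\gamma}\neq0$ for
every $\gamma\in s(\alpha)\Lambda$. Then $(\alpha,\beta)$ is cycline.
\end{lem}

\begin{proof}
Fix $\gamma\in s(\alpha)\Lambda$, and let $\eta\in s(\gamma)\Lambda^{d(\beta)}$. The
projection $P_{\alpha\gamma\eta}$ is not orthogonal to $P_{\beta\gamma\eta}$, and
hence not to the larger projection $P_{\beta\gamma}$. Since
$d(\alpha\gamma\eta)\geq d(\beta\gamma)$, \eqref{eq: nested} gives
$P_{\alpha\gamma\eta}\leq P_{\beta\gamma}$. Summing these mutually orthogonal
projections over $\eta$ yields $P_{\alpha\gamma}\leq P_{\beta\gamma}$. The reverse
inequality follows by symmetry.
\end{proof}

\begin{lem}\label{lem: compression}
For every $a\in\A$ and $\mu\in\Lambda$ there is $\lambda\in\mu\Lambda$ with
$P_\lambda aP_\lambda\in\M$.
\end{lem}

\begin{proof}
If $P_\lambda aP_\lambda\in\M$, then the same holds for each extension $\lambda'$ of
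$\lambda$, because $P_{\lambda'}\leq P_\lambda$ and $P_{\lambda'}\in\M$. We can
therefore handle the terms of $a$ one after another, extending the path each time.
So it suffices to treat $a=S^{}_\alpha S_\beta^*$. After extending $\mu$, we may
also assume that $d(\mu)\geq d(\alpha)$.

If $P_\lambda aP_\lambda=0$ for some $\lambda\in\mu\Lambda$, we are done. Suppose
there is no such $\lambda$. Then $P_\mu P_\alpha\neq0$, so $\mu=\alpha\eta$ for some
$\eta$ by \eqref{eq: nested}. Put $\nu=\beta\eta$. For every
$\gamma\in s(\mu)\Lambda$, \eqref{eq: move} gives
\[
0\neq P_{\mu\gamma}\,a\,P_{\mu\gamma}=a\,P_{\nu\gamma}P_{\mu\gamma}.
\]
By Lemma~\ref{lem: criterion} the pair $(\mu,\nu)$ is cycline. Thus
$P_\mu aP_\mu=S^{}_\mu S_\nu^*P^{}_\mu=S^{}_\mu S_\nu^*\in\M$.
\end{proof}

\section{The uniqueness theorem}

\begin{thm}[Brown, Nagy and Reznikoff]\label{thm: inj}
Let $\Lambda$ be a row-finite $k$-graph with no sources, and let $\pi$ be a
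$*$-homomorphism from $C^*(\Lambda)$ to a $C^*$-algebra $B$. If $\pi|_{\M}$ is
injective, then so is $\pi$.
\end{thm}

\begin{proof}
Since $\Phi$ is faithful, it is enough to prove that
$\|\Phi(b^*b)\|\leq\|\pi(b^*b)\|$ for all $b\in C^*(\Lambda)$. By continuity we may
assume that $b\in\A$. Put $a=b^*b$.

By \eqref{eq: expand} there are $n\in\N^k$ and a nonempty finite set
$F\subset\Lambda^n$ such that
\[
\Phi(a)=\sum_{v\in s(F)}\ \sum_{\alpha,\beta\in Fv}c_{\alpha\beta}\,S^{}_\alpha S_\beta^*
\]
for some scalars $c_{\alpha\beta}$. The generators in this sum are matrix units for
a copy of $\bigoplus_{v\in s(F)}M_{Fv}(\C)$. As $\Phi(a)$ is positive, one of the
blocks $(c_{\alpha\beta})_{\alpha,\beta\in Fv}$ has a unit eigenvector $\xi$ with
eigenvalue $\|\Phi(a)\|$. Then $V=\sum_{\alpha\in Fv}\xi_\alpha S_\alpha\in\A$
satisfies
\[
V^*V=P_v,\qquad \Phi(a)V=\|\Phi(a)\|\,V,\qquad \theta_z(V)=z^nV.
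\]

Lemma~\ref{lem: compression} provides $\lambda\in v\Lambda$ such that
$m=P_\lambda V^*aVP_\lambda$ lies in $\M$. The three identities above give
$\Phi(m)=P_\lambda V^*\Phi(a)VP_\lambda=\|\Phi(a)\|\,P_\lambda$. Now
$P_\lambda\neq0$, $\|VP_\lambda\|\leq1$, and the injective $*$-homomorphism
$\pi|_{\M}$ is isometric. Therefore
\[
\|\Phi(a)\|=\|\Phi(m)\|\leq\|m\|=\|\pi(m)\|\leq\|\pi(a)\|.\qedhere
\]
\end{proof}

The two remarks that follow are not needed for the theorem.

\begin{rmk}
The commutativity of $\M$, which is established in \cite{BNR14}, played no role
above. It too can be checked with finite paths. Let $(\alpha,\beta)$ be cycline, let
$u=S^{}_\alpha S_\beta^*$, and suppose that $d(\lambda)\geq d(\beta)$. By
\eqref{eq: nested}, $uS_\lambda=0$ unless $P_\lambda\leq P_\beta$. In that case
$\lambda=\beta\gamma$ and $uS_\lambda=S_{\alpha\gamma}$, with
$P_{\alpha\gamma}=P_\lambda$.

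Now let $u'=S^{}_{\alpha'}S_{\beta'}^*$ come from a second cycline pair, and take
$\lambda$ of degree $d(\beta)+d(\beta')$. Applying the previous observation twice,
we find that $uu'S_\lambda=0$ unless $P_\lambda$ lies under both $P_\beta$ and
$P_{\beta'}$. In that case $uu'S_\lambda=S_\rho$, where $P_\rho=P_\lambda$ and
$d(\rho)=d(\alpha)+d(\alpha')$; these two conditions determine $\rho$. The
description is symmetric in $u$ and $u'$, so $(uu'-u'u)S_\lambda=0$ for all
$\lambda$ of this degree. Hence $(uu'-u'u)P_v=0$ for every vertex $v$, and
$uu'=u'u$. The generating set of $\M$ is closed under adjoints, so $\M$ is abelian.
\end{rmk}

\begin{rmk}
The proof uses less than injectivity on all of $\M$. If $(\lambda,\nu)$ is cycline,
then so is $(\lambda\gamma,\nu\gamma)$, and
$P^{}_{\lambda\gamma}S^{}_\lambda S_\nu^*P^{}_{\lambda\gamma}
=S^{}_{\lambda\gamma}S_{\nu\gamma}^*$. So the proof of Lemma~\ref{lem: compression}
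in fact places $P_\lambda aP_\lambda$ in
\[
\M_\lambda=C^*(\{S^{}_\lambda S_\nu^*\,|\,\nu\in\Lambda,\ (\lambda,\nu)\text{ cycline}\}).
\]
Consequently $\pi$ is injective provided that it is injective on each $\M_\lambda$
separately.

By \cite[Definition~3.1 and Proposition~3.6]{LS10}, $\Lambda$ is aperiodic exactly
when, for any distinct $\alpha,\beta$ with the same source, there is $\gamma$ such
that $\alpha\gamma$ and $\beta\gamma$ have no common extension. For such a $\gamma$
we have $P_{\alpha\gamma}P_{\beta\gamma}=0$. Thus, for aperiodic $\Lambda$, every
cycline pair has the form $(\lambda,\lambda)$, and $\M_\lambda=\C P_\lambda$. Since
$\pi(P_\lambda)\neq0$ if and only if $\pi(P_{s(\lambda)})\neq0$, we obtain the
Cuntz-Krieger uniqueness theorem \cite[Theorem~4.6]{KP00} as a special case.
\end{rmk}

\end{document}
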